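# Best-Possible Tiebreaking for Weighted Greedy Matching and Matroid Intersection

Claude

*Autonomous unpublished manuscript*

## Abstract

The greedy algorithm builds a matching by scanning the edges from heaviest to lightest. When weights are tied, its outcome depends on a tiebreaker, and a poor choice can lose almost half of the weight that another choice attains. Finding the heaviest outcome is APX-complete. Deligkas, Mertzios, and Spirakis asked for the tight approximation ratio of this problem and conjectured the value $2/3$. They also asked whether the problem is tractable with only two distinct weights.

We answer both questions for general graphs. We give a deterministic polynomial-time $2/3$-approximation, improving on the ratio $1/2$. If distinct weights differ by a factor of at least $\lambda\in[1,2]$, the same algorithm achieves $2\lambda/(\lambda+2)$. Under the Unique Games Conjecture this is optimal for every rational $\lambda\in(1,2)$, already with two weights. The exact two-weight problem is NP-hard without that conjecture.

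The guarantee extends to $b$-matchings and to the intersection of two arbitrary matroids. For matroids it is optimal unconditionally, as any better ratio requires exponentially many oracle queries.

## 1 Introduction and Related Work

Many collective decisions are made by serving the strongest claims first. A market pairs its most compatible agents, and an allocation procedure grants the requests of highest priority. Such a greedy procedure is easy to justify, since a request is only denied in favor of requests that are at least as strong.

Claims are often measured on a coarse scale, so many of them are tied. Every way of breaking the ties yields an outcome with the same justification, but these outcomes can differ considerably in total value. In this work, we determine how well ties can be broken in polynomial time.

### 1.1 Greedy Outcomes and Their Weight

A matching in an edge-weighted graph is *greedy* if the greedy algorithm returns it for some order of the tied edges. If the weight of an edge is the utility that each endpoint gets from it, the greedy matchings are exactly the weakly stable matchings [1, 2]. A heaviest greedy matching is therefore a stable matching of maximum welfare.

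Deligkas, Mertzios, and Spirakis [7] introduced the problem of finding such a matching. They proved that it is APX-complete, even with three distinct weights. They also showed that it is solvable in polynomial time if distinct weights differ by a factor of at least $2$, and APX-complete for every smaller factor. They close with two questions:

- What is the tight approximation ratio? They conjecture $2/3$.
- Can the problem be solved efficiently if there are only two distinct weights?

Every greedy matching is a $1/2$-approximation [3, 14]. To our knowledge, no better ratio was known for general graphs. The ratio $2/3$ is obtained in [7], by a randomized algorithm, for two subclasses of *bush graphs*, which are the graphs in which the edges of each weight form a star.

Two further lines of work are close to ours.

- **Large stable matchings with ties.** In bipartite graphs, a weakly stable matching of at least $2/3$ of the maximum *size* can be found efficiently [16]. Csáji, Király, and Yokoi [6] extended this to two matroids. These guarantees concern the number of chosen elements and do not bound their weight.
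- **Rank-maximal matchings.** A matching is *rank-maximal* if it has as many edges of the best rank as possible, subject to this as many of the second rank as possible, and so on [12]. Abraham, Levavi, Manlove, and O'Malley [1] showed that, for globally ranked edges, such a matching is weakly stable and can be computed in polynomial time in general graphs.

### 1.2 Our Contribution

We show that a rank-maximal solution attains the best possible approximation ratio. The algorithm is thus a known one. Our contribution is its analysis, together with matching lower bounds. We treat $b$-matchings in general graphs as well as common independent sets of two matroids, such as branchings in a directed graph.

For $\lambda\in[1,2]$, call the weights *$\lambda$-separated* if any two distinct weights differ by a factor of at least $\lambda$. Every instance is $1$-separated. Let
$$\rho(\lambda)=\frac{2\lambda}{\lambda+2},$$
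so that $\rho(1)=2/3$ and $\rho(2)=1$. Our results are as follows.

1. One tiebreaker, computable in polynomial time from the order of the weights alone, gives a $\rho(\lambda)$-approximation whenever the weights are $\lambda$-separated (Theorems 3.3 and 4.1).
2. For matchings with weights $1$ and $\lambda\in(1,2)$, the exact problem is NP-hard. Under the Unique Games Conjecture, so is achieving any constant ratio above $\rho(\lambda)$ (Theorem 5.2).
3. For two matroids with the same two weights, any constant ratio above $\rho(\lambda)$ requires exponentially many queries, even for randomized algorithms (Theorem 5.3).

Together, these results determine the approximation threshold for every fixed finite set of weights (Corollary 5.4).

We define the problem in Section 2 and describe the algorithm in Section 3. In Section 4 we prove its guarantee. We first arrange the difference between its output and any other greedy outcome into paths and cycles. We then charge each loss on light elements to a gain on heavier ones. Section 5 contains the lower bounds, and Section 6 lists the questions that remain open.

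## 2 Preliminaries

An instance consists of a set $E$ of $n$ elements, positive rational weights $w$, and a nonempty family of *feasible* subsets of $E$ that is closed under taking subsets. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. Functions on $E$ are extended to sets by summation. For $t>0$, let $X_{\ge t}=\{e\in X\mid w(e)\ge t\}$. Then
$$w(X)=\int_0^\infty |X_{\ge t}|\,dt. \tag{1}$$

**Feasible Sets.** We consider two kinds of instances.

- In a *$b$-matching instance*, $E$ is the edge set of a loopless graph with nonnegative integer capacities $b(v)$. A set is feasible if it has at most $b(v)$ edges at every vertex $v$. Matchings are the case $b\equiv1$.
- In a *matroid intersection instance*, two matroids on $E$ are given by independence oracles. A set is feasible if it is independent in both.

For standard matroid notions, such as circuits and the span, we refer to [18].

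**Tiebreakers and Greedy Outcomes.** A *tiebreaker* is a linear order of $E$ by non-increasing weight. The greedy algorithm starts with the empty set, scans $E$ in this order, and adds each element that keeps the set feasible. A *greedy outcome* is a set returned for some tiebreaker. We denote the largest weight of a greedy outcome by $\mathrm{OPT}$. An *$\alpha$-approximation* is a greedy outcome of weight at least $\alpha\cdot\mathrm{OPT}$.

The next lemma is the usual description of greedy outcomes by stability. Its proof uses a *certificate tiebreaker* for a set $M$, which places the elements of $M$ first among elements of equal weight. Döring, Malanowski, and Neubert [8] use this construction, under this name, for the River voting rule.

**Lemma 2.1.** *A feasible set $M$ is a greedy outcome if and only if $M_{\ge w(e)}+e$ is infeasible for every $e\notin M$. In that case, every certificate tiebreaker for $M$ yields $M$.*

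*Proof.* Suppose the greedy algorithm returns $M$, and let $e\notin M$. When $e$ is rejected, the current set is contained in $M_{\ge w(e)}$. Hence $M_{\ge w(e)}+e$ is infeasible.

Conversely, suppose the condition holds, and scan $E$ by a certificate tiebreaker for $M$. We show inductively that the current set consists of the elements of $M$ scanned so far. An element of $M$ is accepted because $M$ is feasible. When an element $e\notin M$ is scanned, the current set is $M_{\ge w(e)}$, so $e$ is rejected. ∎

## 3 Choosing Among All Tiebreakers

We select one of the exponentially many tiebreakers with a single optimization. Let $w_1<\dots<w_\ell$ be the distinct weights. An element $e$ of weight $w_i$ has *level* $i$ and *priority* $\omega(e)=(n+1)^i$.

**The algorithm.**

1. Compute a feasible set $R$ of maximum priority $\omega(R)$.
2. Return $R$ and a certificate tiebreaker for $R$.

Throughout Sections 3 and 4, $R$ denotes this set.

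As an example, consider a path of five edges with weights $1,\lambda,\lambda,\lambda,1$, where $1<\lambda<2$. It has two greedy matchings. The algorithm takes the second and fourth edge, of total weight $2\lambda$. The other greedy matching consists of the remaining three edges, of total weight $\lambda+2$. The ratio is $\rho(\lambda)$, and we will see that this is the worst case.

### 3.1 Priorities and Greedy Outcomes

The priorities compare sets level by level, so $R$ is rank-maximal.

**Lemma 3.1.** *The elements of level below $i$ have total priority less than $(n+1)^i$. Consequently, if $i$ is the highest level on which two sets have different numbers of elements, then the set with more elements of level $i$ has the larger priority.*

*Proof.* There are at most $n$ elements of level below $i$, each of priority at most $(n+1)^{i-1}$. They cannot make up for a difference of one element on level $i$. ∎

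**Lemma 3.2.** *The set $R$ is a greedy outcome.*

*Proof.* Let $e\notin R$. By Lemma 3.1, $R_{\ge w(e)}+e$ has larger priority than $R$, so it is infeasible. Now apply Lemma 2.1. ∎

### 3.2 Computing the Tiebreaker in Polynomial Time

**Theorem 3.3.** *For $b$-matching and matroid intersection instances, the algorithm runs in polynomial time. It uses only the order of the weights, and the greedy algorithm returns $R$ under the computed tiebreaker.*

*Proof.* The priorities depend only on the order of the weights, and each has $O(n\log n)$ bits. Step 1 is a maximum-weight simple $b$-matching problem or a weighted matroid intersection problem. Both can be solved in polynomial time for weights given in binary [18, Chapters 33 and 41]. Step 2 is a sort. The last assertion follows from Lemmas 2.1 and 3.2. ∎

## 4 The Algorithm Achieves the Ratio $2\lambda/(\lambda+2)$

This section proves the following guarantee.

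**Theorem 4.1.** *For every $b$-matching or matroid intersection instance and every greedy outcome $M$:*

1. *$|R_{\ge t}|\ge\frac23\,|M_{\ge t}|$ for all $t>0$;*
2. *$w(R)\ge\rho(\lambda)\,w(M)$ for every $\lambda\in[1,2]$ for which the weights are $\lambda$-separated.*

Fix a greedy outcome $M$. The proof uses the type of instance only to construct the following object.

**Definition 4.2.** A *link graph* is a bipartite multigraph $L$ with sides $R\setminus M$ and $M\setminus R$, whose edges we call *links*, with three properties. Here $N(Y)$ denotes the set of neighbors of $Y$ in $L$.

- **(L1)** Every element is incident to at most two links.
- **(L2)** Every $r\in R\setminus M$ has a neighbor $m$ with $w(m)\ge w(r)$.
- **(L3)** Every $Y\subseteq M\setminus R$ satisfies $\omega(Y)\le\omega(N(Y))$.

Property (L2) will come from the greediness of $M$, and (L3) from the optimality of $R$.

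### 4.1 Linking Two Outcomes

#### Links for $b$-Matchings

**Lemma 4.3.** *In a $b$-matching instance, a link graph exists.*

*Proof.* For a vertex $v$, let $R_v$ and $M_v$ be the sets of edges at $v$ in $R\setminus M$ and in $M\setminus R$. Then
$$|M_v|-|R_v|=\deg_M(v)-\deg_R(v).$$
At each vertex $v$, link $\min\{|R_v|,|M_v|\}$ disjoint pairs from $R_v\times M_v$, chosen arbitrarily. Every edge has two endpoints, so (L1) holds.

For (L2), let $r\in R\setminus M$. By Lemma 2.1, some endpoint $v$ of $r$ is incident to $b(v)$ edges of $M_{\ge w(r)}$. Thus all edges of $M$ at $v$ have weight at least $w(r)$. Moreover, $\deg_M(v)=b(v)\ge\deg_R(v)$, so $|M_v|\ge|R_v|$. Hence $r$ is linked at $v$, and its partner there has weight at least $w(r)$.

For (L3), let $Y\subseteq M\setminus R$ and $R'=(R\setminus N(Y))\cup Y$. Consider a vertex $v$. For each edge of $Y$ that is linked at $v$, its partner at $v$ has been removed, and these partners are distinct. The number of edges of $M_v$ that are not linked at $v$ is $\max\{0,\deg_M(v)-\deg_R(v)\}$. Therefore
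$$\deg_{R'}(v)\le\max\{\deg_R(v),\deg_M(v)\}\le b(v).$$
So $R'$ is feasible, and $\omega(R')\le\omega(R)$ gives $\omega(Y)\le\omega(N(Y))$. ∎

#### Links for Two Matroids

For matroids, we need exchanges that respect the weights. The next lemma is a variant of Brualdi's exchange bijection [4]. Closely related ordered versions, for an optimal base and a second base, are due to Buchbinder, Feldman, and Garg [5, Lemma 2.4] and to Csáji, Király, and Yokoi [6]. We prove the form that we need.

**Lemma 4.4.** *Let $A$ and $B$ be independent sets of a matroid on $E$. Call $a\in A\setminus B$ blocked by $B$ if $a\in\operatorname{span}(B_{\ge w(a)})$. There is a set of disjoint pairs in $(A\setminus B)\times(B\setminus A)$ such that:*

1. *$A-a+c$ is independent for every pair $(a,c)$;*
2. *$A+c$ is independent for every unpaired $c\in B\setminus A$;*
3. *every $a$ blocked by $B$ is paired with an element $c$ with $w(c)\ge w(a)$.*

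*Proof.* We keep $A$ fixed and use induction on $|B\setminus A|$. If nothing is blocked and $A+c$ is independent for all $c\in B\setminus A$, the empty set of pairs suffices. This includes the case $B\subseteq A$.

Otherwise, we find $a\in A\setminus B$ and $c\in B\setminus A$ such that both $A-a+c$ and $B'=B-c+a$ are independent. We then apply the induction hypothesis to $A$ and $B'$ and add the pair $(a,c)$. Since
$$A\setminus B'=(A\setminus B)-a\quad\text{and}\quad B'\setminus A=(B\setminus A)-c,$$
the resulting pairs are disjoint and satisfy properties 1 and 2. It remains to choose $a$ and $c$ so that property 3 holds.

**Case 1: some element is blocked by $B$.** Let $a$ be a heaviest blocked element. There is a circuit $C$ with $a\in C\subseteq B_{\ge w(a)}+a$. The set $C-a$ spans $a$, while $A-a$ does not. Hence some $c\in C-a$ lies outside $\operatorname{span}(A-a)$. Then $c\in B\setminus A$, the set $A-a+c$ is independent, and $w(c)\ge w(a)$. The set $B'$ is independent because $C$ is the unique circuit in $B+a$.

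For $t\le w(a)$ we have $B'_{\ge t}=B_{\ge t}-c+a$. This set is independent, lies in $\operatorname{span}(B_{\ge t})$, and has the same size as $B_{\ge t}$. So the two sets have the same span. Every other element blocked by $B$ has weight at most $w(a)$ and is therefore also blocked by $B'$. Property 3 follows from the induction hypothesis.

**Case 2: no element is blocked by $B$.** Then property 3 is vacuous. Choose $c\in B\setminus A$ such that $A+c$ contains a circuit $C$. The set $C-c$ spans $c$, while $B-c$ does not. Hence some $a\in C-c$ lies outside $\operatorname{span}(B-c)$. Then $a\in A\setminus B$ and $B'$ is independent. The set $A-a+c$ is independent because $C$ is the unique circuit in $A+c$. ∎

In contrast to $b$-matchings, several of these exchanges need not be possible simultaneously. To obtain (L3) nonetheless, we use weight splitting.

**Theorem 4.5 (Frank [11]; see also [18, Chapter 41]).** *Let $R$ be a common independent set of two matroids that maximizes $\omega$. Then there are $\omega_1,\omega_2\colon E\to\mathbb R$ with $\omega_1+\omega_2=\omega$ such that, for $j=1,2$, the set $R$ maximizes $\omega_j$ among all independent sets of matroid $j$.*

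**Lemma 4.6.** *In a matroid intersection instance, a link graph exists.*

*Proof.* Apply Lemma 4.4 with $A=R$ and $B=M$ to each matroid, and let $L$ consist of the pairs from both applications. Then (L1) holds. By Lemma 2.1, every $r\in R\setminus M$ is blocked by $M$ in at least one matroid. This gives (L2).

For (L3), take $\omega_1,\omega_2$ from Theorem 4.5 and fix $j\in\{1,2\}$. The optimality of $R$ for $\omega_j$ has three consequences:

- $\omega_j(r)\ge0$ for every $r\in R$, since $R-r$ is independent;
- $\omega_j(m)\le\omega_j(r)$ if $(r,m)$ is a pair for matroid $j$, since $R-r+m$ is independent in it;
- $\omega_j(m)\le0$ if $m\in M\setminus R$ is unpaired for matroid $j$, since $R+m$ is independent in it.

Let $Y\subseteq M\setminus R$, and let $N_j(Y)\subseteq N(Y)$ be the set of its partners for matroid $j$. As the pairs are disjoint,
$$\omega_j(Y)\le\omega_j(N_j(Y))\le\omega_j(N(Y)).$$
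Adding these inequalities for $j=1,2$ gives (L3). ∎

### 4.2 Charging Light Losses to Heavy Gains

Fix a link graph $L$. For $t>0$, let $L_t$ be the subgraph induced by the elements of weight at least $t$. A *block* is the element set of a connected component of some $L_t$. For $s\ge t$, each component of $L_s$ lies within a component of $L_t$. Hence any two blocks are nested or disjoint.

By (L1), a block forms a path or an even cycle. Its *excess* $|K\cap M|-|K\cap R|$, for a block $K$, is therefore $1$, $0$, or $-1$. We call a block *losing* if its excess is $1$ and *winning* if it is $-1$. The elements of $M\cap R$ cancel, so
$$|M_{\ge t}|-|R_{\ge t}|=\#\{\text{losing components of }L_t\}-\#\{\text{winning components of }L_t\}. \tag{2}$$

We need two properties of blocks. The first says that $R$ can fall behind only where it was ahead on heavier elements.

**Lemma 4.7.** *Every losing block contains a winning block.*

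*Proof.* Let $K$ be a losing component of $L_t$, and let $i$ be the lowest level with $w_i\ge t$. Every neighbor of $K\cap M$ either belongs to $K\cap R$ or has level below $i$. By (L3) and Lemma 3.1,
$$\omega(K\cap M)<\omega(K\cap R)+(n+1)^i.$$
Both $\omega(K\cap M)$ and $\omega(K\cap R)$ are multiples of $(n+1)^i$. Hence $\omega(K\cap M)\le\omega(K\cap R)$.

The sets $K\cap M$ and $K\cap R$ have different sizes. Let $s$ be the largest weight of which they contain different numbers of elements. By Lemma 3.1, $K\cap R$ contains more elements of weight $s$. Thus $K_{\ge s}$ has more elements in $R$ than in $M$. Since $K_{\ge s}$ is a union of components of $L_s$, one of these components is winning. ∎

The second property says that being ahead takes at least two elements.

**Lemma 4.8.** *Every winning block contains at least two elements of $R$.*

*Proof.* A winning block $K$ contains some $r\in R$. By (L2), $r$ has a neighbor in $M$ that is at least as heavy, and this neighbor also lies in $K$. Hence $|K\cap R|=|K\cap M|+1\ge2$. ∎

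*Proof of Theorem 4.1.* Let the weights be $\lambda$-separated with $\lambda\in[1,2]$, and take a link graph from Lemma 4.3 or 4.6. A *seed* is an inclusion-minimal winning block. Distinct seeds are disjoint. For a seed $S$, let $a_S$ be the smallest weight in $S$.

> **Claim 4.9.** For every $t>0$,
> $$|M_{\ge t}|-|R_{\ge t}|\ \le\ \#\{\text{seeds }S\mid t\le a_S/\lambda\}-\#\{\text{seeds }S\mid a_S/\lambda<t\le a_S\}.$$
>
> *Proof.* A seed $S$ is a component of $L_s$ for some $s\le a_S$, and hence also of $L_{a_S}$. Every weight below $a_S$ is at most $a_S/\lambda$. So if $a_S/\lambda<t\le a_S$, then $L_t=L_{a_S}$, and $S$ is a winning component of $L_t$. Thus the second count is at most the number of winning components of $L_t$.
>
> Now let $K$ be a losing component of $L_t$. By Lemma 4.7, it contains a seed $S$, and so $t\le a_S$. As $S\ne K$, the seed is not a component of $L_t$. By the previous paragraph, $t\le a_S/\lambda$. Distinct components contain distinct seeds, so the first count is at least the number of losing components of $L_t$. The claim follows from (2). ◁

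By Lemma 4.8, each seed with $a_S\ge t$ contains two elements of $R_{\ge t}$. Since the seeds are disjoint, the claim yields
$$|M_{\ge t}|-|R_{\ge t}|\le\#\{\text{seeds }S\mid t\le a_S\}\le\tfrac12|R_{\ge t}|.$$
This proves the first statement.

For the second, Lemma 4.8 and disjointness give $w(R)\ge2\sum_S a_S$. Integrating the claim and using (1), we obtain
$$w(M)-w(R)\le\sum_S\left(\frac{a_S}{\lambda}-\Big(a_S-\frac{a_S}{\lambda}\Big)\right)=\frac{2-\lambda}{\lambda}\sum_S a_S\le\frac{2-\lambda}{2\lambda}\,w(R).$$
Hence $w(M)\le\frac{\lambda+2}{2\lambda}\,w(R)$. ∎

## 5 The Ratio Cannot Be Improved

Both lower bounds use only two weights. We fix a rational $\lambda\in(1,2)$ and call elements of weight $\lambda$ *heavy* and elements of weight $1$ *light*. In our instances, each heavy element displaces two light ones. A good tiebreaker must therefore find a small maximal set of heavy elements.

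### 5.1 Matchings: Small Maximal Matchings Are Hard to Find

We reduce from minimum maximal matching, a standard source of hardness for stable matchings with ties [10, 15]. We use two known results.

**Theorem 5.1.**

1. *(Yannakakis and Gavril [19].) Finding a smallest maximal matching is NP-hard in bipartite graphs of maximum degree $3$.*
2. *(Dudycz, Lewandowski, and Marcinkowski [9, Section 5].) Assume the Unique Games Conjecture. For every $\eta>0$, it is NP-hard to distinguish graphs on $p$ vertices that have a maximal matching of size less than $(1/4+\eta)p$ from those that have no vertex cover of size less than $(1-\eta)p$.*

The conjecture is due to Khot [13]. A proof has recently been announced [17]; we keep the dependence explicit.

**Theorem 5.2.** *Consider matchings with edge weights in $\{1,\lambda\}$.*

1. *Finding a heaviest greedy matching is NP-hard, even in bipartite graphs of maximum degree $4$.*
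2. *Under the Unique Games Conjecture, finding a $(\rho(\lambda)+\varepsilon)$-approximation is NP-hard for every $\varepsilon>0$.*

*Proof.* Let $G$ be a graph on $p$ vertices. Make all its edges heavy, and attach to every vertex a new leaf by a light edge.

Under any tiebreaker, the greedy algorithm first chooses a maximal matching $X$ of $G$. It then takes the light edge at each of the $p-2|X|$ uncovered vertices. Every maximal matching $X$ arises in this way, by scanning its edges first. The weight of the outcome is
$$\lambda|X|+p-2|X|=p-(2-\lambda)|X|. \tag{3}$$
Since $\lambda<2$, the heaviest outcomes correspond to the smallest maximal matchings. The construction preserves bipartiteness and raises the maximum degree by one. This proves the first statement.

For the second, consider the two cases of Theorem 5.1(2). In the first case, (3) gives
$$\mathrm{OPT}\ge p\left(\frac{\lambda+2}{4}-(2-\lambda)\eta\right).$$
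In the second case, every maximal matching has at least $(1-\eta)p/2$ edges, because its endpoints form a vertex cover. Then (3) gives
$$\mathrm{OPT}\le p\left(\frac{\lambda}{2}+\frac{(2-\lambda)\eta}{2}\right).$$
As $\eta\to0$, the second bound divided by the first tends to $\rho(\lambda)$. For small enough $\eta$, the weight of a $(\rho(\lambda)+\varepsilon)$-approximation therefore distinguishes the two cases. ∎

### 5.2 Matroids: A Hidden Greedy Outcome

For two matroids, we can hide a small maximal set of heavy elements from the oracles. This needs no complexity assumption.

**Theorem 5.3.** *Let $\varepsilon>0$. Suppose a randomized algorithm returns a $(\rho(\lambda)+\varepsilon)$-approximation with probability at least $2/3$ on every matroid intersection instance with weights in $\{1,\lambda\}$. Then, for infinitely many $n$, it makes $2^{\Omega(n)}$ queries in the worst case. The implied constant depends only on $\lambda$ and $\varepsilon$.*

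*Proof.* Choose an integer $q\ge3$ so large that $\delta=1/q$ satisfies
$$\frac{2\lambda(1-\delta)}{\lambda+2-4\delta}<\rho(\lambda)+\varepsilon. \tag{4}$$
Let $k$ be a large multiple of $q$, and let $d=2(1-\delta)k>k$. The ground set is the disjoint union of a set $H$ of $2k/\delta$ heavy elements and two sets $F_1,F_2$ of $d-k$ light elements each. Thus $n=\Theta(k)$. We define two instances on this weighted ground set.

**The plain instance.** A set $X$ is independent in matroid $j$ if
$$|X\cap(H\cup F_j)|\le d. \tag{5}$$
Under every tiebreaker, the greedy algorithm accepts $d$ heavy elements and rejects everything else. So every greedy outcome has weight $\lambda d$.

**The planted instance.** Independently label each heavy element $0$, $1$, or $2$, with probabilities $\delta$, $(1-\delta)/2$, and $(1-\delta)/2$. For $j=1,2$, let $H_j$ be the set of elements labeled $0$ or $j$. A set $X$ is independent in matroid $j$ if it satisfies (5) and
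$$|X\cap H_j|\le k. \tag{6}$$
These are upper bounds on two nested sets, so they define a laminar matroid.

The expected number of elements labeled $0$ is $2k$. By Hoeffding's inequality, there are at least $k$ of them except with probability at most $e^{-\delta k}$. In that case, let $Z$ consist of $k$ such elements, and let $M=Z\cup F_1\cup F_2$.

The set $M$ satisfies (5) and (6) for both matroids. Every $e\notin M$ is heavy and lies in $H_1$ or $H_2$, so $Z+e$ violates (6) for one of them. By Lemma 2.1, $M$ is a greedy outcome. Its weight is
$$\lambda k+2(d-k)=(\lambda+2-4\delta)k.$$
By (4), every $(\rho(\lambda)+\varepsilon)$-approximation then has weight greater than $\lambda d$.

**Distinguishing the instances.** Run the algorithm on both instances with the same random bits, chosen independently of the labels. With probability at least $1/3-e^{-\delta k}$, both runs succeed and at least $k$ elements are labeled $0$. The two outputs then have different weights.

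On the other hand, suppose the algorithm makes at most $Q$ queries, and fix its random bits. Its queries on the plain instance are then fixed and do not depend on the labels. A query $X$ to matroid $j$ is answered differently in the planted instance only if $|X\cap H|\le d$ and $|X\cap H_j|>k$.

If $|X\cap H|\le d$, then $|X\cap H_j|$ is a sum of at most $2k$ independent indicators. Its mean is at most $d(1+\delta)/2=(1-\delta^2)k$. By Hoeffding's inequality, it exceeds $k$ with probability at most $e^{-\delta^4k}$. If none of the queries of the plain run is answered differently, the two runs coincide. Hence
$$Q\,e^{-\delta^4k}\ge\tfrac13-e^{-\delta k},$$
and so $Q=2^{\Omega(n)}$. ∎

Combining the upper and lower bounds classifies all fixed sets of weights.

**Corollary 5.4.** *Let $W$ be a finite set of at least two positive rationals, and let $\lambda>1$ be the smallest ratio of two consecutive values in $W$. Consider instances with weights in $W$.*

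1. *If $\lambda\ge2$, a heaviest greedy outcome can be found in polynomial time.*
2. *If $\lambda<2$, the best constant ratio achievable in polynomial time is $2\lambda/(\lambda+2)$. For matchings and $b$-matchings, optimality assumes the Unique Games Conjecture and $\mathrm P\ne\mathrm{NP}$. For matroid intersection with independence oracles, it is unconditional.*

*Proof.* The weights are $\min\{\lambda,2\}$-separated, so Theorems 3.3 and 4.1 give the algorithms. For the lower bounds, take two values of $W$ with ratio $\lambda$, and scale the instances of Theorems 5.2 and 5.3 accordingly. ∎

For matchings, the first statement was already proved in [7].

## 6 Conclusion

A rank-maximal solution has at least two thirds of the weight of every greedy outcome, and at least a $2\lambda/(\lambda+2)$ fraction of it if the weights are $\lambda$-separated. Two weights suffice to show that these ratios are optimal, under the Unique Games Conjecture for matchings and unconditionally for two matroids. For general graphs, this confirms the value $2/3$ conjectured in [7] and settles the complexity of the two-weight case.

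The authors of [7] also ask for the tight ratio on bush graphs, in connection with their randomized algorithm. We do not analyze that algorithm. Theorem 4.1 gives the ratio $2/3$ deterministically on all bush graphs, but our hard instances are not bush graphs, so a better ratio may be possible there.

It also remains open whether the ratio $2/3$ can be reached in near-linear time, and whether it extends to linear matroid parity. For the latter, the guarantee would follow from the existence of a link graph, since Section 4.2 uses nothing else about the feasible sets.
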